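\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BP}{\textnormal{\textsc{Bin Packing}}}
\newcommand{\SAT}{\textnormal{\textsc{3-SAT}}}

\title{A Short Proof of the Double-Exponential Lower Bound\\ for High-Multiplicity Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be a high-multiplicity \BP{} instance with $d$ item sizes and encoding length $|I|$. Jansen, Ohnesorge and Pirotton [ICALP'26] proved that the Exponential Time Hypothesis excludes algorithms with running time $|I|^{2^{o(d)}}$.

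We give a short, self-contained proof of their theorem. A \SAT{} formula with $n$ variables and $m$ clauses is mapped in polynomial time to a single \BP{} instance with at most $4\log_2(n+m)+O(1)$ item sizes. Two ideas shorten the argument. We store the formula with G\"odel's $\beta$-function, so that a bin can read an entry by one division with remainder. We also add one bin that collects all unused auxiliary items, so that these items never have to be counted.
\end{abstract}

\section{Introduction}

We study \BP{} when there are many items but only a few different sizes.

\begin{definition}[\BP]
An instance $I$ consists of a capacity $B\in\ZZ_{>0}$ and $d$ item types, where type $i$ has a size $s_i\in(0,B]$ and a multiplicity $a_i\in\ZZ_{>0}$. The task is to distribute the items among as few bins as possible so that no bin receives total size more than $B$. All numbers are written in binary, and $|I|$ is the length of this encoding.
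\end{definition}

This high-multiplicity form of the problem already appears in the work of Gilmore and Gomory~\cite{GG61} on cutting stock. Goemans and Rothvoss~\cite{GR20} solved it in time $|I|^{2^{O(d)}}$ and asked whether the double-exponential dependence on $d$ can be avoided. Recently, Koana and Kumabe~\cite{KK26} showed that the problem is fixed-parameter tractable in $d$. Jansen, Ohnesorge and Schumacher~\cite{JOS26} then reached the running time $2^{2^{O(d)}}\cdot|I|^{O(1)}$.

On the side of lower bounds, Kowalik, Lassota, Majewski, Pilipczuk and Soko{\l}owski~\cite{KLMPS24} proved double-exponential hardness for the more general \textsc{Point in Cone} problem. Their polytope is given by exponentially many inequalities, whereas a bin offers only one capacity constraint. Jansen, Pirotton and Tutas~\cite{JPT25} constructed \BP{} instances whose optimal solutions need $2^{\Omega(d)}$ differently filled bins. Extending that construction, Jansen, Ohnesorge and Pirotton~\cite{JOP26} answered the question of Goemans and Rothvoss under the following hypothesis.

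\begin{definition}[ETH, \cite{IPZ01}]
The Exponential Time Hypothesis (ETH) is the statement that, for some $\delta>0$, \SAT{} on $n$ variables has no algorithm with running time $O(2^{\delta n})$.
\end{definition}

Two preprints from October 2026 claim to refute the ETH~\cite{Ant26,Ope26}. We make no use of them, and the lower bound stays meaningful either way. As observed in~\cite{JOS26}, the reduction of~\cite{JOP26} needs only the weaker assumption $\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, and the same is true of ours.

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{JOP26}.

\begin{theorem}[\cite{JOP26}]\label{thm:main}
If high-multiplicity \BP{} with $d$ distinct item sizes can be solved in time $|I|^{2^{o(d)}}$, then \SAT{} on $n$ variables can be solved in time $2^{n^{o(1)}}$. In particular, the ETH excludes such an algorithm.
\end{theorem}

The theorem follows from an unconditional many-one reduction.

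\begin{theorem}\label{thm:reduction}
From a \SAT{} formula $\varphi$ with $n$ variables and $m$ clauses, one can compute in polynomial time a \BP{} instance with at most $4\lceil\log_2(2n+m+1)\rceil+4$ item sizes that fits into $n+2m+1$ bins if and only if $\varphi$ is satisfiable.
\end{theorem}

We keep the overall plan of~\cite{JOP26}, which is the only earlier proof we know of. The input is stored in one integer $Z$ and read by an integer linear program (ILP) with logarithmically many variables. The ILP is aggregated into one equation, whose coefficients become item sizes, and a volume argument forces all bins to be full. We carry out this plan differently in three places.

First, we use the textbook digit encoding to turn $\varphi$ into the question whether a target $t$ is a sum of $N$ numbers from a list $c_1,\dots,c_\ell$, with repetitions allowed. Essentially the same problem is the starting point of~\cite{KLMPS24}. A bin then has a single job, namely to pick one list entry. In~\cite{JOP26}, the formula is first sparsified and brought into a normal form, and the ILP selects among five kinds of configurations per variable.

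Second, we choose $Z$ such that $c_i=Z\bmod(1+iM)$ for a suitable $M$. This is G\"odel's $\beta$-function~\cite{God31}; Chinese remaindering also appears in the hardness proofs of~\cite{MA76,JKL23}. Reading an entry now takes one division. This replaces both the binary search through $Z$ in~\cite{JOP26} and the ILP for generating powers that is imported there from~\cite{JPT25}. Our entire ILP, with all slack variables, is the four lines \eqref{C1}--\eqref{C4}. Its coefficients are non-negative, so the aggregation needs no upper bounds on variables.

Third, we add a spare bin, using the folklore device of large items that block most of each other bin. In~\cite{JOP26}, the exact total of every ILP variable over all bins has to be known in advance. This calls for uniqueness arguments for the auxiliary variables, and the remaining totals are guessed, which produces a polynomial family of instances. We supply too many auxiliary items and let the spare bin take the surplus.

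The only result used without proof is the Chinese remainder theorem.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,\dots,n-1\}$. Logarithms are binary. A \emph{solution} of a system of equations always means a solution in non-negative integers.

\begin{definition}[\SAT]
A formula $\varphi$ has variables $v_i$, $i\in[n]_0$, and distinct clauses $C_j$, $j\in[m]_0$, where $n,m\ge1$. Each clause is a set of one, two or three literals of the form $v_i$ or $\lnot v_i$. The question is whether some assignment makes at least one literal of every clause true.
\end{definition}

Since the clauses are distinct, $m=O(n^3)$.

It is classical that equations with non-negative coefficients can be merged into one without changing their solutions~\cite{Mat97,GW72}. We use the following version. As in~\cite{JPT25}, a leading digit that holds a sum of lower digits rules out carries.

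\begin{lemma}[Aggregation]\label{lem:aggregation}
Let $A$ be a non-negative integer matrix with rows indexed by $[h]_0$ and no zero column, and let $\vect b\in\ZZ_{>0}^h$. Define
\[
K=1+\sum_{i\in[h]_0}b_i,\qquad w_i=K^h+K^i\quad(i\in[h]_0),\qquad
\vect s^\intercal=\vect w^\intercal A,\qquad D=\vect w^\intercal\vect b .
\]
Then $D$ and all entries of $\vect s$ are positive integers, and $\vect s^\intercal\vect x=D$ has the same solutions as $A\vect x=\vect b$.
\end{lemma}

\begin{proof}
Positivity is clear, and $A\vect x=\vect b$ implies $\vect s^\intercal\vect x=D$. Conversely, let $\vect x$ be a solution of $\vect s^\intercal\vect x=D$. The non-negative integer vector $\vect u=A\vect x$ satisfies
\[
\Big(\sum_i u_i\Big)K^h+\sum_i u_iK^i=(K-1)K^h+\sum_i b_iK^i .
\]
The right-hand side is a base-$K$ expansion with $h+1$ digits, so it is less than $K^{h+1}$. Hence $\sum_i u_i<K$, and the left-hand side is a base-$K$ expansion as well. Comparing digits gives $\vect u=\vect b$.
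\end{proof}

\section{Reduction from 3-SAT to Bin Packing}

Fix a formula $\varphi$ with $n$ variables and $m$ clauses, and put
\[
N=n+2m,\qquad \gamma=N+1,\qquad k=\lceil\log(2n+m+1)\rceil,\qquad \ell=2^k,\qquad M=\ell!\cdot\gamma^{n+m}.
\]
We begin with a variant of the standard reduction to \textsc{Subset Sum}.

\begin{lemma}\label{lem:sum}
One can compute in polynomial time integers $c_1,\dots,c_\ell\in[0,M)$ and $t\in(0,M)$ such that $\varphi$ is satisfiable if and only if $t$ is a sum of exactly $N$ terms from $\{c_1,\dots,c_\ell\}$, with repetitions allowed.
\end{lemma}

\begin{proof}
For each $i\in[n]_0$ and each literal $\lambda\in\{v_i,\lnot v_i\}$, the list contains the number $\gamma^i+\sum_{j:\,\lambda\in C_j}\gamma^{n+j}$. For each $j\in[m]_0$, it contains $\gamma^{n+j}$. The remaining $\ell-2n-m\ge1$ entries are zero. The target is
\[
t=\sum_{i\in[n]_0}\gamma^i+\sum_{j\in[m]_0}(|C_j|-1)\,\gamma^{n+j}.
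\]
All these numbers are less than $\gamma^{n+m}\le M$. In base $\gamma$, the list entries have only the digits $0$ and $1$, so adding $N<\gamma$ of them causes no carry. Thus $N$ entries sum to $t$ exactly if
\begin{enumerate}
\item[(i)] for each variable, exactly one of the terms belongs to one of its literals, and
\item[(ii)] for each $j$, the number of chosen literals in $C_j$ plus the number of terms $\gamma^{n+j}$ is $|C_j|-1$.
\end{enumerate}
Given such a choice, make the chosen literals \emph{false}. By (i) this defines an assignment, and by (ii) every clause has a true literal. Conversely, given a satisfying assignment, choose its $n$ false literals. For each $j$, add zero, one or two copies of $\gamma^{n+j}$ to meet (ii). Then fill up to $N$ terms with zeros.
\end{proof}

Next, we store the list in one integer, following G\"odel~\cite{God31}.

\begin{lemma}\label{lem:encoding}
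One can compute in polynomial time an integer $Z$ with $1\le Z\le(1+\ell M)^\ell$ such that $Z\bmod(1+iM)=c_i$ for all $i\in[\ell]$.
\end{lemma}

\begin{proof}
Suppose that a prime divides both $1+iM$ and $1+i'M$, where $1\le i<i'\le\ell$. Then it divides $(i'-i)M$. Since $i'-i$ divides $M$, the prime divides $M$, and hence it divides $1$, which is absurd. So the moduli are pairwise coprime. By the Chinese remainder theorem, a suitable $Z$ exists between $1$ and their product. As $M$ has $O(\ell\log\ell)$ bits, the extended Euclidean algorithm finds $Z$ in polynomial time.
\end{proof}

\subsection{Construction of the ILP}

We want to express that $Z=r+(1+iM)\,y$ and $0\le r\le M$ for some $i\in[\ell]$. The only nonlinear term is the product $iy$. As usual, we expand the small factor in binary. If $i=1+\sum_{j\in J}2^j$ with $J\subseteq[k]_0$, then $iy=y+\sum_j2^jp_j$, where $p_j=y$ for $j\in J$ and $p_j=0$ otherwise. It therefore suffices to enforce $p_j\in\{0,y\}$.

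The ILP has the variables $r,r',y$ and, for each $j\in[k]_0$, the variables $p_j,p'_j,q_j,q'_j$. Its constraints are
\begin{align}
r+r'&=M, \tag{C1}\label{C1}\\
r+(M+1)\,y+M\sum_{j\in[k]_0}2^jp_j&=Z, \tag{C2}\label{C2}\\
y+p'_j+q'_j&=Z &&\forall j\in[k]_0, \tag{C3}\label{C3}\\
(Z+1)(p_j+p'_j)+Z\,(q_j+q'_j)&=Z(Z+1) &&\forall j\in[k]_0. \tag{C4}\label{C4}
\end{align}

\begin{theorem}\label{thm:ilp}
The values that $r$ takes in the solutions of \eqref{C1}--\eqref{C4} are exactly $c_1,\dots,c_\ell$.
\end{theorem}

\begin{proof}
Take any solution. By \eqref{C4}, the number $p_j+p'_j$ is divisible by $Z$ and at most $Z$, so it is $0$ or $Z$. In the first case, $p_j=0$. In the second case, \eqref{C4} gives $q'_j=0$, and \eqref{C3} gives $y=Z-p'_j=p_j$. Hence $p_j\in\{0,y\}$ for all $j$. With $i=1+\sum_{j:\,p_j\ne0}2^j\in[\ell]$, constraint \eqref{C2} reads
\begin{equation}\label{eq:division}
r+(1+iM)\,y=Z.
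\end{equation}
By \eqref{C1} we have $0\le r\le M<1+iM$, so $r=Z\bmod(1+iM)=c_i$.

Conversely, let $i\in[\ell]$ and write $i=1+\sum_{j\in J}2^j$ with $J\subseteq[k]_0$. Set $r=c_i$, $r'=M-c_i$, $y=\lfloor Z/(1+iM)\rfloor$ and
\[
(p_j,p'_j,q_j,q'_j)=
\begin{cases}
(y,\;Z-y,\;0,\;0)&\text{if } j\in J,\\
(0,\;0,\;y+1,\;Z-y)&\text{if } j\notin J.
\end{cases}
\]
These values are non-negative and satisfy \eqref{C1}, \eqref{C3} and \eqref{C4}. Constraint \eqref{C2} again becomes \eqref{eq:division}, which holds by Lemma~\ref{lem:encoding}.
\end{proof}

\subsection{Constructing the Bin Packing Instance}

The system \eqref{C1}--\eqref{C4} has $h=2k+2$ equations with non-negative coefficients and positive right-hand sides, and each of its $4k+3$ variables occurs in it. Lemma~\ref{lem:aggregation} therefore turns it into one equation $\vect s^\intercal\vect x=D$ with the same solutions.

The instance $I$ has one item type of size $s_\xi$ for every ILP variable $\xi$. The multiplicities $\vect a$ of these types are
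\[
a_r=t,\qquad a_{r'}=NM-t,\qquad a_\xi=(N+3)D\quad\text{for every other variable }\xi .
\]
The bin capacity is
\[
B=\vect s^\intercal\vect a-ND .
\]
Finally, we add $N$ \emph{blockers}, which are items of size $B-D$.

All multiplicities are positive because $0<t<M$. At least two types have multiplicity $(N+3)D$, so $B\ge 3D+s_\xi$ for every variable $\xi$. Thus every item fits into a bin, and blockers are larger than $B/2$. The total size of all items is
\begin{equation}\label{eq:volume}
\vect s^\intercal\vect a+N(B-D)=(N+1)B .
\end{equation}

\begin{lemma}\label{lem:packing}
The number $t$ is a sum of exactly $N$ terms from $\{c_1,\dots,c_\ell\}$, with repetitions allowed, if and only if $I$ fits into $N+1$ bins.
\end{lemma}

\begin{proof}
``$\Rightarrow$'': For each of the $N$ terms, Theorem~\ref{thm:ilp} provides a solution in which $r$ equals that term. Read each solution as a vector of item counts. It has total size $D$, so together with one blocker it fills a bin. These $N$ bins use $t$ items of type $r$ and, by \eqref{C1}, $NM-t$ items of type $r'$. Of any other type they use at most $ND$ items, since all sizes are at least $1$. So enough items are available. By \eqref{eq:volume}, the unused items have total size $B$, and they go into the last bin.

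``$\Leftarrow$'': By \eqref{eq:volume}, all $N+1$ bins are full. No two blockers share a bin. In each of the $N$ bins with a blocker, the other items have total size exactly $D$, so their counts form a solution of \eqref{C1}--\eqref{C4}. Let $R$ be the total number of items of type $r$ in these bins. By Theorem~\ref{thm:ilp}, $R$ is a sum of $N$ terms from $\{c_1,\dots,c_\ell\}$. By \eqref{C1}, the same bins contain $NM-R$ items of type $r'$. The multiplicities give $R\le t$ and $NM-R\le NM-t$, and so $R=t$.
\end{proof}

\subsection{Putting It All Together}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemmas~\ref{lem:sum} and~\ref{lem:packing}, $\varphi$ is satisfiable if and only if $I$ fits into $N+1=n+2m+1$ bins. Including the blockers, there are $4k+4$ item types. Merging types of equal size, if there are any, does not affect the optimum.

We have $\ell=O(n+m)$ and $\log M=O(\ell\log\ell)$. Hence $Z$ and the base $K$ of Lemma~\ref{lem:aggregation} have $O(\ell^2\log\ell)$ bits. Every number in $I$ is at most $K^{O(k)}$, so $|I|=O(\ell^2\log^3\ell)$. All these numbers are computed from $t$, $M$ and $Z$ in polynomial time by the formulas above.
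\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $m=O(n^3)$, Theorem~\ref{thm:reduction} yields in time $n^{O(1)}$ an instance with $|I|=n^{O(1)}$ and $d=O(\log n)$. The assumed algorithm then decides $\varphi$ in time
\[
\big(n^{O(1)}\big)^{2^{o(\log n)}}=2^{\,n^{o(1)}\cdot O(\log n)}=2^{n^{o(1)}}.
\]
This is $O(2^{\delta n})$ for every $\delta>0$, so the ETH fails.
\end{proof}

\section{Conclusion}

The lower bound rests on one fact: with $O(\log\ell)$ item types, an exactly filled bin can be made to select an entry from an arbitrary list of $\ell$ numbers. Our instances satisfy $2^{d/4}=O(n+m)$. For fixed $c>0$, an algorithm with running time $2^{O(2^{cd})}\cdot|I|^{O(1)}$ would therefore decide \SAT{} in time $2^{O((n+m)^{4c})}$. By~\cite{JOS26}, such an algorithm exists for some $c$. We leave open how small $c$ can be.

\end{document}
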